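\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem{remark}{Remark}[section]}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\a{\alpha}
\def\g{\gamma}
\def\e{\varepsilon}
\def\k{\kappa}
\def\r{\varrho}
\def\s{\sigma}
\def\ph{\varphi}
\def\o{\omega}
\def\L{\Lambda}
\def\O{\Omega}
\def\cT{\mathcal{T}}
\def\sG{\mathscr{G}}
\def\sP{\mathscr{P}}
\def\Lat{\mathsf{L}}
\def\Del{\mathsf{Del}}
\def\Iso{\mathrm{Iso}}

\begin{document}

\title{\bfseries Breaking of rotational symmetry in Gibbsian point processes with geometry-dependent interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that hard constraints on Delaunay or Voronoi cells can force a Gibbsian point process to break rotational symmetry. This holds in every dimension $d\ge2$, at every activity and temperature, and for every ergodic Gibbs measure. For the planar model in which all Delaunay angles must exceed $\a$, we obtain long-range orientational order and infinitely many non-similar phases whenever $2\pi/7\le\a<\pi/3$. For $\a<2\pi/7$ the constraint no longer forces order. The main tools are the ergodic theorem for cocycles, an area identity and flat cone surfaces.
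\end{abstract}

\section{Introduction}

Dereudre, Drouilhet and Georgii \cite{DDG} constructed stationary Gibbs measures for a large class of interactions that depend on the local geometry of a configuration. Two of their examples are models of planar crystals. In the \emph{hard-equilaterality model}, all angles of all Delaunay triangles must exceed a number $\a<\pi/3$. In the \emph{randomly distorted triangular lattice}, all Voronoi cells must be hexagons. The particles carry no marks or labels, and both interactions are invariant under Euclidean motions. An existence theorem does not tell whether the Gibbs measures share this invariance. Dereudre and Lavancier \cite{DL} pointed out that neither uniqueness nor a phase transition had been proved for such tessellations.

Phase transitions have been established for Delaunay models with coloured particles \cite{BBD,AE,AH} and for saturated interactions \cite{DR}. Those results do not concern the symmetries of space. Planar particle systems with reasonable pair interactions preserve translation symmetry \cite{Ri}, but they are expected to break rotation symmetry \cite{Me}. The latter has been proved for models built on a reference lattice \cite{MR,HMR,Au,Ga1}; see \cite{GT} for a three-dimensional harmonic model with dislocations. The closest earlier work is that of Ga\'al \cite{Ga2}, who used local geometry-dependent conditions on hard disks to obtain infinite-volume measures that follow the orientation of a given lattice. These results are perturbative. Low temperature or high density makes the local strain small, and in \cite{HMR,Au,Ga1,Ga2} the rigidity estimate of \cite{FJM} then yields global order.

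In this paper we show that no small parameter is needed. Suppose the interaction fixes the combinatorial type of the Delaunay triangulation and keeps the mean edge length finite. We prove that each ergodic Gibbs measure then determines a lattice in $\RR^d$, and is therefore invariant under only finitely many rotations. For example, hard disks with hexagonal Voronoi cells break rotational symmetry however dilute they are. The same holds for hard spheres with permutohedral cells in any dimension.

For the hard-equilaterality model we find the exact range of this mechanism. If $\a\ge2\pi/7$, the bond-orientational order parameter of every ergodic Gibbs measure exceeds $1/2$. Moreover, at each activity there are infinitely many ergodic Gibbs measures that cannot be mapped to each other by similarities. If $\a<2\pi/7$, we construct an isotropic mixing point process that satisfies the constraint.

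Our constraints exclude dislocations. We thus do not solve the crystallization problem for finite-valued potentials or for unconstrained hard spheres, and we make no claim about positional order.

Several ingredients are known. The asymptotic linearity of stationary cocycles is classical \cite{BD}, and related arguments occur in integrable orbit equivalence \cite{Aus} and for point sets with stationary increments \cite{Gl}. Our area identity is the null Lagrangian property of the Jacobian. The role of $2\pi/7$ in triangulations by means of flat cone metrics goes back to Colin de Verdi\`ere and Marin \cite{CM}; see also \cite{Bi}.

Section~2 fixes the setting and Section~3 states the results. Section~4 verifies the hypotheses in examples, and Section~5 contains the proofs. An elementary angle estimate is deferred to an appendix.

\section{Preliminaries}

\subsection{Configurations and Gibbs measures}

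Let $d\ge2$ and let $\O$ be the space of locally finite subsets of $\RR^d$. We write $N_\L(\o)=\#(\o\cap\L)$, and $\sP$ for the set of stationary probability measures $P$ on $\O$ with finite intensity $i(P)$. Ergodicity and mixing always refer to translations.

Suppose $\o$ meets every open half-space, as almost every non-empty configuration does under any $P\in\sP$. Then the empty balls that meet a given bounded set have bounded radii. The Voronoi cells are therefore bounded, and the Delaunay tessellation $\Del(\o)$ is locally finite and covers $\RR^d$. We write $x\sim y$ for a Delaunay edge and define the mean edge length
\[
\ell(P)=\int\sum_{x\in\o\cap[0,1[^d}\ \sum_{y\sim x}|x-y|\;P(d\o).
\]

We use the formalism of \cite{DDG}. A shift-invariant hyperedge potential assigns an energy $\ph(\eta,\o)\in\RR\cup\{\infty\}$ to certain finite sets $\eta\subset\o$, and is zero on all other sets. For bounded $\L$ and a configuration $\xi\subset\L$, the Hamiltonian $H_{\L,\o}(\xi)$ is the sum of those terms $\ph(\eta,\xi\cup(\o\setminus\L))$ that can be changed by a modification inside $\L$. Let $\Pi^z_\L$ be the Poisson process of intensity $z$ in $\L$. A measure $P$ is \emph{Gibbs} for $\ph$ and $z$ if, for all $\L$, its conditional law in $\L$ given $\o\setminus\L$ is proportional to $e^{-H_{\L,\o}}\,\Pi^z_\L$.

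Let $\sG(\ph,z)$ be the set of Gibbs measures $P\in\sP$ with $P(\{\emptyset\})=0$. Invariant events agree almost surely with tail events, so almost all ergodic components of such a $P$ again belong to $\sG(\ph,z)$; see \cite[Chapter~14]{Ge}.

We call $\o$ \emph{allowed} if it meets every open half-space and $\ph(\eta,\o)<\infty$ for all $\eta$. Each $P\in\sG(\ph,z)$ is concentrated on allowed configurations. If $\o$ is allowed and $H_{\L,\o}(\xi)<\infty$, then $\xi\cup(\o\setminus\L)$ is allowed too.

We need the following special case of the existence theorem. Let $\ph$ be bounded below, and suppose it acts either on single Delaunay cells in $\RR^2$ or on single bounded Voronoi cells, together with their nuclei, in $\RR^d$. Let $\bar\o=\mathsf M\ZZ^d$ be a lattice of density $\r$, and let $A\subset\mathsf M[-\frac12,\frac12[^d$ be a centred ball. Assume that $\ph$ is uniformly bounded on all configurations obtained by moving each point of $\bar\o$ by a vector in $A$. Let $G_n$ be the Gibbs distribution in $\L_n=\mathsf M[-n-\frac12,n+\frac12[^d$ with boundary condition $\bar\o$. Tile $\RR^d$ by independent copies of $G_n$, apply a uniform random shift, and call the resulting law $\hat P_n$.

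\begin{theorem}[{\cite[Corollary 3.4, Sections 4.1.3 and 4.2.2, Propositions 5.3 and 5.5]{DDG}}]\label{thm:DDG}
For sufficiently large $z$, a subsequence of $(\hat P_n)$ converges to some $\hat P\in\sP$ on all local functions that are bounded by a multiple of $1+N_\L$ for some bounded $\L$. The measure $\hat P(\,\cdot\mid\o\ne\emptyset)$ is well defined and belongs to $\sG(\ph,z)$. If $\ph$ takes only the values $0$ and $\infty$, the specific entropy of $\hat P$ relative to $\Pi^z$ satisfies
\begin{equation}\label{eq:entropy}
I^z(\hat P)\le z-\r\ln(z|A|).
\end{equation}
\end{theorem}

\subsection{Periodic triangulations}

Let $\cT$ be a locally finite triangulation of $\RR^d$ that is invariant under a lattice of translations, and let $V$ be its vertex set. A \emph{chamber} is a $d$-simplex with ordered vertices. Two $d$-simplices are \emph{adjacent} if they share a facet. Each facet lies in exactly two $d$-simplices, which gives the following \emph{continuation principle}: an injective simplicial map from a family of $d$-simplices connected by adjacency into a triangulation of $\RR^d$ is determined by the image of one chamber.

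In particular, the group of combinatorial automorphisms of $\cT$ acts freely on chambers. The lattice of translations has finitely many orbits of chambers, and thus has finite index in this group. We can therefore fix a sublattice $T$ of finite index that is a normal subgroup. For the triangular lattice $\TT=\ZZ+e^{i\pi/3}\ZZ\subset\CC$ we take $T=\TT$.

Let $\O_\cT$ be the set of configurations that meet every open half-space and whose Delaunay tessellation is a triangulation isomorphic to $\cT$. For $\o\in\O_\cT$, we write $\Iso(\o)$ for the countable set of isomorphisms $u:V\to\o$. This is a purely combinatorial notion: the simplices of $\o$ may have any size and shape.

\section{Hypotheses and results}

We consider the following conditions on $\ph$.

\begin{itemize}
\item[\bf(E)] \emph{Euclidean invariance.} $\ph$ is invariant under all isometries of $\RR^d$.
\item[\bf(T)] \emph{Fixed topology.} There is a periodic triangulation $\cT$ such that
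\begin{itemize}
\item[(T1)] every $P\in\sP$ concentrated on allowed configurations has $P(\O_\cT)=1$;
\item[(T2)] every allowed configuration that differs from an element of $\O_\cT$ in finitely many points belongs to $\O_\cT$.
\end{itemize}
\item[\bf(L)] \emph{Finite length.} Every $P\in\sP$ concentrated on allowed configurations has $\ell(P)<\infty$.
\end{itemize}

In Section~4 we derive {\bf(T)} and {\bf(L)} from constraints on single cells. Their use rests on the following fact, which does not involve the Gibbs property.

\begin{prop}\label{prop:lattice}
Let $P\in\sP$ satisfy $P(\O_\cT)=1$ and $\ell(P)<\infty$. For $P$-almost every $\o$ and every $u\in\Iso(\o)$ there is an invertible linear map $F_u$ such that
\begin{equation}\label{eq:F}
\lim_{n\to\infty}u(v+nt)/n=F_u\,t\qquad\text{for all }v\in V,\ t\in T.
\end{equation}
The lattice $\Lat(\o)=F_u(T)$ does not depend on $u$. It satisfies $\Lat(R\o+x)=R\,\Lat(\o)$ for all $R\in O(d)$ and $x\in\RR^d$.
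\end{prop}

If $P$ is ergodic, this lattice is almost surely constant. We call it the \emph{macroscopic lattice} $\Lat(P)$. Our first theorem is the following.

\begin{theorem}\label{thm:main}
Suppose {\bf(E)}, {\bf(T)} and {\bf(L)} hold, and $\sG(\ph,z)\ne\emptyset$ for some $z>0$.
\begin{itemize}
\item[\rm(a)] The set $\sG(\ph,z)$ is the same for all $z>0$.
\item[\rm(b)] Every ergodic $P\in\sG(\ph,z)$ is invariant under only finitely many elements of $O(d)$.
\end{itemize}
In particular, at every activity there are uncountably many mutually singular ergodic Gibbs measures of the same intensity.
\end{theorem}

We now turn to the hard-equilaterality model in $\RR^2=\CC$. Its potential $\ph_\a$ vanishes on Delaunay triangles whose angles all exceed $\a$, and is infinite on all other Delaunay cells. Non-triangular cells have probability zero, so forbidding them does not affect the Gibbs measures. For a triangle with vertices $x_0,x_1,x_2$ in counterclockwise order we set
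\[
\psi=(s/|s|)^6,\qquad\text{where } s=x_0+e^{-2\pi i/3}x_1+e^{-4\pi i/3}x_2 .
\]
This does not depend on the choice of $x_0$. For an equilateral triangle with a side in direction $e^{i\theta}$ it equals $-e^{6i\theta}$. Up to sign, $\psi$ is thus the usual bond-orientational order parameter. We write $\psi(x)$ for its value on the Delaunay triangle containing $x$.

To compare the shapes of planar lattices we use the similarity invariant
\[
\k(\Lat)=\min\Big\{\frac{|v|^2+|w|^2+|v-w|^2}{2\sqrt3\,|\det(v,w)|}:\ (v,w)\text{ a basis of }\Lat\Big\},
\]
which equals $1$ for $\TT$. Finally, let $K_\a=(3\cot\a+\tan\a)/(2\sqrt3)$. This function decreases on $[2\pi/7,\pi/3]$ from $1.0526\ldots$ to $1$.

\begin{theorem}\label{thm:equi}
Let $2\pi/7\le\a<\pi/3$ and $z>0$. Then Theorem~\ref{thm:main} applies to $\ph_\a$, and the following holds.
\begin{itemize}
\item[\rm(a)] Every ergodic $P\in\sP$ concentrated on allowed configurations, and in particular every ergodic Gibbs measure, satisfies
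\[
\Big|\int\psi(0)\,dP\Big|\ \ge\ 10-9K_\a\ >\ 1/2 .
\]
\item[\rm(b)] The supremum of $\k(\Lat(P))$ over all ergodic $P\in\sG(\ph_\a,z)$ equals $K_\a$ and is not attained. Hence there are infinitely many ergodic Gibbs measures with pairwise non-similar macroscopic lattices.
\end{itemize}
\end{theorem}

Part (b) says that the model can keep a macroscopic shear in infinite volume. The next theorem shows that the range of $\a$ in part (a) cannot be enlarged.

\begin{theorem}\label{thm:sharp}
For every $\a<2\pi/7$ there is a mixing, rotation-invariant $P\in\sP$ that is concentrated on the configurations allowed for $\ph_\a$.
\end{theorem}

The process in Theorem~\ref{thm:sharp} is not claimed to be Gibbsian. Whether the Gibbs measures remain ordered for some $\a<2\pi/7$ is left open. We end this section with three comments.

\begin{remark}\emph{Long-range order.}
Let $\a\ge2\pi/7$ and let $P\in\sG(\ph_\a,z)$ be arbitrary, for instance rotation invariant. Theorem~\ref{thm:equi}(a), applied to the ergodic components, and the ergodic theorem give
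\[
\lim_{r\to\infty}\frac1{\pi r^2}\int_{|x|\le r}\int\psi(x)\,\overline{\psi(0)}\;dP\,dx\ >\ 1/4 .
\]
\end{remark}

\begin{remark}\label{rem:var}\emph{The variational principle.}
Since $\ph_\a$ is scale invariant, Theorem~\ref{thm:main}(a) shows that $\sG(\ph_\a,z)$ is invariant under dilations when $\a\ge2\pi/7$. So it contains measures of every intensity. They all have zero energy, while
\begin{equation}\label{eq:lower}
I^z(P)\ge z-i(P)+i(P)\ln(i(P)/z)
\end{equation}
is unbounded. Hence there are Gibbs measures that do not minimise the free energy. The variational characterisation proved in \cite{DG} for bounded triangle potentials therefore does not extend to all hard constraints.
\end{remark}

\begin{remark}\emph{The length condition.}
The proof of Proposition~\ref{prop:lattice} works for any graph that is built from $\o$ in an isometry-equivariant way and is isomorphic to a lattice graph. In that generality a moment condition is necessary, because the Poisson process carries such a graph isomorphic to $\ZZ^d$ \cite{Ti}.
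\end{remark}

\section{Examples}

\subsection{Hard spheres with permutohedral cells}

The Voronoi cell of the lattice $A_d^*$ is the permutohedron, which is a hexagon for $d=2$ and a truncated octahedron for $d=3$. The Delaunay triangulation $\cT_d$ of $A_d^*$ is generated by reflections in the facets of the Coxeter simplex of type $\tilde A_d$; see \cite{CS}. It is characterised by its cells.

\begin{lem}\label{lem:cox}
Suppose $\o$ meets every open half-space, $\Del(\o)$ is a triangulation, and every Voronoi cell is combinatorially a permutohedron. Then $\o\in\O_{\cT_d}$.
\end{lem}

\begin{proof}
By duality, the link of each vertex of $\Del(\o)$ is the Coxeter complex of type $A_d$. For two vertices $x,y$ of a $d$-simplex $\s$, let $2m_\s(x,y)$ be the number of $d$-simplices containing $\s\setminus\{x,y\}$. Then $m_\s\in\{2,3\}$, and the graph $\{m_\s=3\}$ on $\s$ becomes a path when any one vertex is deleted. Counting edges shows that this graph is regular of degree $2$, and hence a cycle. So we can give $\s$ the shape of the simplex of $\cT_d$, with dihedral angles $\pi/m_\s$.

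Let $\s'$ arise from $\s$ by replacing $x$ with $x'$. Then $m_\s(x,y)=m_{\s'}(x',y)$, because both numbers refer to the same face. For common vertices $y,y'$ we also have $m_\s(y,y')=m_{\s'}(y,y')$. This is trivial for $d=2$. For $d\ge3$ it is seen in the link of a third common vertex, where it depends only on the Coxeter types of $y$ and $y'$. Adjacent simplices are therefore mirror images of each other.

In the resulting metric each vertex link is a round sphere. We thus obtain a complete, flat and simply connected manifold, which is isometric to $\RR^d$. Its triangulation is generated by reflections, so it is $\cT_d$.
\end{proof}

Fix $r>0$ and consider the following potential on bounded Voronoi cells $C$ with nucleus $x$. It is infinite unless $C$ is combinatorially a permutohedron, each vertex of $C$ belongs to exactly $d+1$ cells, and $C\supset B(x,r)$. The second condition holds almost surely, and the third is a hard core of radius $r$. When all three hold, the potential is $\beta\,\phi(C-x)$. Here $\beta\ge0$, and $\phi$ is any measurable $O(d)$-invariant function that is bounded below, and bounded on cells of bounded diameter. One may take the surface area, for example, as in a foam.

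\begin{prop}\label{prop:perm}
Theorem~\ref{thm:main} applies to this model for all $d\ge2$, $r>0$ and $\beta\ge0$. For $\beta=0$ there are ergodic Gibbs measures of arbitrarily small intensity.
\end{prop}

\begin{proof}
Condition {\bf(E)} is clear, and {\bf(T)} follows from Lemma~\ref{lem:cox}. If $x\sim y$, the cell of $x$ contains $B(x,r)$ and a point at distance at least $|x-y|/2$ from $x$. By convexity its volume is at least $c_d\,r^{d-1}|x-y|$. The degrees are bounded, and the cells with nucleus in the unit cube have expected total volume $1$. This gives {\bf(L)}.

Gibbs measures exist by Theorem~\ref{thm:DDG}. Indeed, let $\bar\o=\lambda A_d^*$ with $\lambda$ large, and let $A=B(0,c\lambda)$ with $c=c(d)$ so small that moves in $A$ preserve the Delaunay triangulation. The last assertion is proved in Section~\ref{sec:mainproof}.
\end{proof}

For $d=2$, $\beta=0$ and $r=0$ this is the randomly distorted triangular lattice of \cite{DDG}. Theorem~\ref{thm:main}(a) does not use {\bf(L)}, so this model also has Gibbs measures of every intensity, as in Remark~\ref{rem:var}. For $r=0$, however, we obtain symmetry breaking only for those ergodic Gibbs measures that have $\ell(P)<\infty$, and we do not know whether any exist.

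\subsection{Triangle potentials with an angle constraint}

\begin{prop}\label{prop:angle}
Let $\ph$ be a Euclidean-invariant potential on planar Delaunay cells that is bounded below. Suppose it is bounded near some equilateral triangle, and finite only on triangles whose angles all exceed $2\pi/7$. Then Theorem~\ref{thm:main} applies, with $\cT$ the triangular lattice.
\end{prop}

\begin{proof}
Gibbs measures exist by Theorem~\ref{thm:DDG}. In an allowed configuration all degrees are at most $6$. Let $P\in\sP$ be concentrated on such configurations. Summing the angles per unit area, once by triangles and once by vertices, shows that the triangles have intensity $2\,i(P)$. The mean degree is therefore $6$, and almost surely all degrees equal $6$. Lemma~\ref{lem:cox} gives (T1).

By Euler's formula, a finite modification does not change $\sum_x(6-\deg x)$. In the situation of (T2) this sum is thus zero. Its terms are nonnegative, so they all vanish, and Lemma~\ref{lem:cox} applies again. Finally, the squared length of an edge is at most a constant times the area of an adjacent triangle, which gives {\bf(L)}.
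\end{proof}

This covers $\ph_\a$ for $2\pi/7\le\a<\pi/3$, which is Model~1 of \cite{DL}. In Model~2 of \cite{DL}, the edges must be longer than $r_0$, the circumradii must be smaller than $R_0$, and the energy is an arbitrary real multiple of the perimeter. By the law of sines, that model is covered whenever $2R_0\sin(2\pi/7)\le r_0<\sqrt3\,R_0$.

\section{Proofs of the theorems}

\subsection{The macroscopic lattice}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
Consider the measure
\[
M=\int\sum_{u\in\Iso(\o)}\delta_u\;P(d\o)
\]
on maps $u:V\to\RR^d$. By the continuation principle, the number of isomorphisms that send a given vertex to a given point is bounded by a constant $c_\cT$. Write $[u]$ for the class of $u$ modulo additive constants. Since $P$ is stationary, the image of $M$ under $u\mapsto(u(v),[u])$ is the product of Lebesgue measure and a finite measure $Q$.

A change of $v$ shifts the first coordinate by a function of the second, so $Q$ does not depend on $v$. As $M$ is invariant under $u\mapsto u(\cdot+t)$ for $t\in T$, the same holds for $Q$. For each edge $\{v,w\}$ of $\cT$ we have $\int|u(v)-u(w)|\,dQ\le c_\cT\,\ell(P)$. Hence all increments of $u$ are $Q$-integrable. Note also that a property holds $Q$-almost everywhere if and only if it holds for $P$-almost every $\o$ and all $u\in\Iso(\o)$.

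Fix $o\in V$ and set $c_t=u(o+t)-u(o)$. By Birkhoff's theorem, $c_{nt}/n$ converges almost everywhere and in $L^1(Q)$. For each $v$, the sequence $u(v+nt)-u(o+nt)$ is stationary and integrable, and thus of order $o(n)$. So the limit in \eqref{eq:F} exists and does not depend on $v$. It is therefore $T$-invariant and equal to the conditional expectation of $c_t$ given the $T$-invariant $\s$-algebra. In particular it is additive in $t$, which defines the linear map $F=F_u$.

Next we show that $F$ is invertible. Let $t_1,\ldots,t_d$ be a basis of $T$, let $D=\sum_j[0,1[\,t_j$, and put $T_n=T\cap nD$. For $t=\sum_jn_jt_j$, stationarity gives
\[
\|c_t-Ft\|_{L^1(Q)}\le\sum_j\|c_{n_jt_j}-n_jFt_j\|_{L^1(Q)},
\]
which is $o(n)$ uniformly in $t\in T_n$. Along a subsequence we therefore have
\[
n^{-d-1}\sum_{t\in T_n}|c_t-Ft|\to0\qquad Q\text{-almost everywhere.}
\]
Let $E_\e$ be the closed $\e$-neighbourhood of $F(D)$. All but $o(n^d)$ of the $n^d$ distinct points $u(o+t)$ with $t\in T_n$ then lie in $nE_\e$. On the other hand, the spatial ergodic theorem shows that $n^{-d}\sum_{x\in\o}\delta_{x/n}$ almost surely converges vaguely to $\r(\o)$ times Lebesgue measure, where $\r(\o)<\infty$. Hence $1\le\r(\o)|E_\e|$ for every $\e>0$, so that $|F(D)|>0$.

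Any other isomorphism has the form $u\circ g$ for an automorphism $g$ of $\cT$. By \eqref{eq:F} we have $F_{u\circ g}\,t=F_u(gtg^{-1})$. Since $T$ is normal, $F_u(T)$ does not depend on $u$. The covariance of $\Lat$ is immediate from \eqref{eq:F}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

The next lemma uses the argument behind the local theorem for tilings \cite{DS}.

\begin{lem}\label{lem:rigid}
Let $\o,\o'\in\O_\cT$ agree outside a bounded set $\L$, and let $u\in\Iso(\o)$. Then some $u'\in\Iso(\o')$ agrees with $u$ outside a finite set. In particular, $N_\L(\o)=N_\L(\o')$.
\end{lem}

\begin{proof}
Consider a map from one chamber of $\cT$ to another. Suppose that, for every $k$, it extends to an injective simplicial map on the simplices within $k$ adjacency steps. These extensions are consistent by the continuation principle, and they define an automorphism. There are only finitely many pairs of chambers modulo $T\times T$. So there is a $k_0$ such that extendability for $k=k_0$ suffices.

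The triangulations $\Del(\o)$ and $\Del(\o')$ share all but finitely many simplices. Pick any $u''\in\Iso(\o')$. Then $(u'')^{-1}\circ u$ is an injective simplicial map on the family of all $d$-simplices of $\cT$ that meet the exterior of a sufficiently large ball. This family is connected by adjacency, because $d\ge2$. On a distant chamber the map agrees with an automorphism $g$, and hence it does so on the whole family. Put $u'=u''\circ g$. The last assertion follows because $u$ and $u'$ are bijections.
\end{proof}

Let $P\in\sG(\ph,z)$. By (T1), $P$-almost every $\o$ is allowed and belongs to $\O_\cT$. For such $\o$, (T2) and Lemma~\ref{lem:rigid} show that $H_{\L,\o}(\xi)<\infty$ only if $\#\xi=N_\L(\o)$. On configurations with a fixed number of points, the measures $\Pi^z_\L$ for different $z$ are proportional. So the conditional laws of $P$ are Gibbs distributions for every activity, which proves (a).

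Now let $P$ be ergodic. By {\bf(L)} and Proposition~\ref{prop:lattice}, it has a macroscopic lattice. By {\bf(E)}, its image under $R\in O(d)$ is an ergodic Gibbs measure with macroscopic lattice $R\,\Lat(P)$. Only finitely many orthogonal maps preserve a lattice, and measures with different lattices are mutually singular. This proves (b) and the final assertion.\qed

\medskip
We can now complete the proof of Proposition~\ref{prop:perm}. Let $\hat P$ be the measure of Theorem~\ref{thm:DDG} for $\beta=0$, and write $\hat P=(1-p)\,\delta_\emptyset+pP$ with $P\in\sG(\ph,z)$. Lemma~\ref{lem:rigid} gives $i(\hat P_n)=\r$, and so $p\,i(P)=\r$. The specific entropy is affine and $I^z(\delta_\emptyset)=z$. Thus \eqref{eq:lower} yields
\[
I^z(\hat P)\ge z-\r+\r\ln(i(P)/z).
\]
Comparing this with \eqref{eq:entropy}, we find $i(P)\le e/|A|$, which tends to $0$ as $\lambda\to\infty$. Some ergodic component of $P$ satisfies the same bound.

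\subsection{Proof of Theorem~\ref{thm:equi}}

The first assertion is contained in Proposition~\ref{prop:angle}. We write $K=K_\a$, consider only orientation-preserving isomorphisms $u:\TT\to\o$, and extend them affinely to each triangle. On a given triangle we then have $du=a\,dw+b\,d\bar w$, with Jacobian $J=|a|^2-|b|^2>0$. The image triangle has area $\sqrt3J/4$, and its squared side lengths add up to $3(|a|^2+|b|^2)$. In terms of its angles $\theta_j$ this gives
\[
\frac{|a|^2+|b|^2}{J}=\frac{\cot\theta_1+\cot\theta_2+\cot\theta_3}{\sqrt3}\,.
\]
Allowed triangles are acute, so the right-hand side is strictly convex on the open simplex of allowed angles. It equals $K$ at the corners, which are the permutations of $(\a,\a,\pi-2\a)$. Hence
\begin{equation}\label{eq:dist}
|b|^2<\tfrac12(K-1)\,J .
\end{equation}
Substituting the vertices into the definition of $\psi$ gives $\psi=-(a/|a|)^6$.

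Let $P$ be as in (a). Restrict the measure $Q$ of Section~5.1 to orientation-preserving maps and normalise it. We write $\langle\,\cdot\,\rangle$ for the average over this measure and over the two triangles of a unit rhombus. Each Delaunay triangle is the image of each of these two under exactly three isomorphisms. Campbell's formula therefore shows that $\langle J\rangle<\infty$ and
\begin{equation}\label{eq:campbell}
\int\psi(0)\,dP=\langle J\psi\rangle/\langle J\rangle .
\end{equation}
By \eqref{eq:dist}, the increments of $u$ are square integrable. Write $Fw=a_Fw+b_F\bar w$. Then $a_F$ and $b_F$ are the conditional expectations of $a$ and $b$ given the invariant $\s$-algebra.

\begin{lem}\label{lem:area}
We have $\det F>0$ almost surely, $\langle J\rangle=\langle\det F\rangle$, and
\begin{equation}\label{eq:key}
\langle|a-a_F|^2\rangle+\langle|b_F|^2\rangle=\langle|b|^2\rangle<\tfrac12(K-1)\langle J\rangle .
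\end{equation}
\end{lem}

\begin{proof}
Let $J_\tau(u,g)$ be the symmetric bilinear form associated with the Jacobian on a triangle $\tau$. The signed area of a triangulated polygon does not depend on its interior vertices. So $\sum_\tau J_\tau(u,g)=0$ for every $u$ when $g$ is supported on one vertex. Now let $g$ be a square-integrable stationary field defined in terms of $[u]$. Regrouping the terms by vertices and using stationarity, we get $\langle J(\tilde u,g)\rangle=0$ for every field $\tilde u$ whose increments are square integrable and jointly stationary with $g$.

Let $u_n$ be the average of the fields $u(\cdot+t)$ over $t\in T_n$, and take $g=u_n-u$ and $\tilde u=u_n+u$. It follows that $u$ and $u_n$ have the same mean Jacobian. By the mean ergodic theorem, the gradient of $u_n$ tends to $F$ in $L^2$. Hence $\langle J\rangle=\langle\det F\rangle$. The same argument applies on every invariant event, so $\det F>0$. Finally,
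\[
\langle|a-a_F|^2\rangle=\langle|a|^2\rangle-\langle|a_F|^2\rangle=\langle|b|^2\rangle-\langle|b_F|^2\rangle,
\]
and the inequality in \eqref{eq:key} follows from \eqref{eq:dist}.
\end{proof}

\emph{Proof of (a).} Lemma~\ref{lem:area} shows that $a_F\ne0$. A change of $u$ multiplies $a_F$ by a sixth root of unity. So $\chi=-(a_F/|a_F|)^6$ is a shift-invariant function of $\o$, and thus constant. Let $\theta$ be the angle between $a$ and $a_F$. Then $J\sin^2\theta\le|a|^2\sin^2\theta\le|a-a_F|^2$ and
\[
\mathrm{Re}(\psi\bar\chi)=\cos6\theta=1-2\sin^23\theta\ge1-18\sin^2\theta .
\]
By \eqref{eq:campbell} and \eqref{eq:key}, we obtain $\mathrm{Re}\big(\bar\chi\int\psi(0)\,dP\big)\ge1-9(K-1)$.

\medskip
\emph{Proof of (b).} For ergodic $P$ we have $\k(\Lat(P))\det F\le\det F+2|b_F|^2$. Averaging and using Lemma~\ref{lem:area} gives $\k(\Lat(P))<K$.

To approach $K$, fix a small $\e>0$. Choose $F_0w=a_0w+b_0\bar w$ of determinant $1$ such that $\bar\o=F_0\TT$ is allowed and $K_0:=1+2|b_0|^2\ge K-\e^2/32$. We apply Theorem~\ref{thm:DDG} with this boundary condition.

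Let $\o$ be allowed and equal to $\bar\o$ outside $\L_n$. By Lemma~\ref{lem:rigid}, it has $(2n+1)^2$ points in $\L_n$, and some $u\in\Iso(\o)$ equals $F_0$ outside a finite set. The triangles of $\bar\o$ whose closed circumdiscs miss $\L_n$ also belong to $\Del(\o)$. By continuation, $u=F_0$ outside a parallelogram of $N=2(2n+1)^2+O(n)$ triangles. Summing over these, we have $\sum a=Na_0$, $\sum b=Nb_0$ and $\sum J=N$. With \eqref{eq:dist} this gives
\[
\sum|a-a_0|^2=\sum|b-b_0|^2=\sum|b|^2-N|b_0|^2\le\tfrac12(K-K_0)N .
\]
For $t\in\{1,e^{i\pi/3}\}$ and every $m\ge1$, Jensen's inequality therefore yields
\begin{equation}\label{eq:jensen}
\sum_{v\in\TT}\Big|\frac{u(v+mt)-u(v)}m-F_0t\Big|^2\le\sum_{v\in\TT}|u(v+t)-u(v)-F_0t|^2\le2(K-K_0)N .
\end{equation}

Call a point $x$ of a configuration \emph{$m$-good} if the ball of radius $m$ around $0$ in the graph $\TT$ has a simplicial embedding $\tilde u$ onto allowed Delaunay triangles such that $\tilde u(0)=x$ and
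\[
\big|(\tilde u(kt)-x)/k-F_0t\big|\le\e\qquad\text{for }k\in\{1,m\},\ t\in\{1,e^{i\pi/3}\}.
\]
Adjacent allowed triangles have comparable sizes. So the condition for $k=1$ implies that goodness depends only on the configuration within a distance $r_m<\infty$ from $x$. It also implies that good points are uniformly separated.

By \eqref{eq:jensen}, at most $8(K-K_0)N/\e^2\le N/4$ points of $\o$ fail to be $m$-good. Only $O(n)$ good points lie within distance $r_m$ of $\partial\L_n$. Letting $n\to\infty$, we conclude that the $m$-good points have intensity at least $\r/2$ under $\hat P$, for every $m$. Since $i(\hat P)<\infty$, the points that are $m$-good for infinitely many $m$ have positive intensity.

Each embedding $\tilde u$ is the restriction of one of the twelve isomorphisms that send $0$ to $x$. By \eqref{eq:F}, the lattice $\Lat(\o)$ thus has, with positive probability, a basis within distance $\e$ of $(F_01,F_0e^{i\pi/3})$. Some ergodic component $P\in\sG(\ph_\a,z)$ has this property almost surely; by Theorem~\ref{thm:main}(a) the value of $z$ is irrelevant.

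For small $\e$ this basis spans an acute triangle. Its sides are shortest vectors in the three non-zero classes of $\Lat/2\Lat$. The vectors $v,w,v-w$ of any other basis represent the same three classes. Our basis therefore attains the minimum defining $\k$, and $\k(\Lat(P))\ge K_0-O(\e)$. As $\e$ is arbitrary, the proof is complete.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

We may assume $\a>\pi/4$. We construct an isotropic random flat metric on $\CC$ with cone angles $5\pi/3$ and $7\pi/3$, perturb it until it can be tiled by small equilateral triangles, and take the vertices of this tiling. All constants below are deterministic.

\medskip
\emph{Step 1: a slowly varying phase without long-range order.}
Let $Y$ be a mixing, isotropic point process whose points have mutual distance at least $1$ and whose closed unit discs cover $\CC$. The random sequential packing built from a space-time Poisson process is an example. By normalising the translates of a radial bump function, we obtain a smooth partition of unity $(\chi_y)_{y\in Y}$ with $\chi_y$ supported in $B(y,2)$.

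Let $f=\sum_yU_y\chi_y$, with independent $U_y$ uniform on $[-1,1]$. This field is isotropic and mixing, its derivatives are bounded, and $f(0)$ has a density. Take independent copies $f_n$ and an independent uniform angle $U$. For small $\e>0$, set
\[
\Phi(x)=U+\sum_{n\ge1}\big(f_n(\e2^{-n}x)-f_n(0)\big).
\]
Then $\Phi$ is smooth, $|\nabla\Phi|\le C\e$, and $e^{i\Phi}$ is stationary and isotropic.

We claim that $e^{i\Phi}$ is mixing. It suffices to consider monomials
\[
X=\exp\Big(i\sum_jm_j\Phi(x_j)\Big),\qquad X'_x=\exp\Big(i\sum_jm_j'\Phi(x_j'+x)\Big)
\]
with integer coefficients, whose sums we denote by $m$ and $m'$. If $m+m'\ne0$, both $E[XX'_x]$ and $E[X]E[X'_0]$ vanish. Otherwise $E[XX'_x]$ is a product over $n$, and each factor tends to the corresponding product of two expectations as $|x|\to\infty$. If $m=m'=0$, the $n$th factor is $1+O(2^{-n})$ uniformly in $x$, so $E[XX_x']\to E[X]E[X'_0]$. If $m=-m'\ne0$, the limit of the $n$th factor has modulus $|Ee^{imf(0)}|^2+O(2^{-n})$. This is bounded away from $1$ for large $n$, so $E[XX'_x]\to0=E[X]E[X'_0]$.

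\medskip
\emph{Step 2: a meromorphic function.}
Let $Y$ be independent of $\Phi$, and consider the Cauchy transforms
\[
g_y(x)=\frac i\pi\int\frac{\chi_y(w)\,\bar\partial\Phi(w)}{x-w}\,d^2w=\frac{a_y}{x-y}+\frac{b_y}{(x-y)^2}+O(|x-y|^{-3}),
\]
where the expansion holds for $|x-y|\ge4$. We have $\bar\partial g_y=i\chi_y\bar\partial\Phi$ and $|g_y|,|a_y|,|b_y|\le C\e$. Take independent $c_y$ uniform on the circle of radius $4^{-3}$, and define
\[
R_y(w)=\frac{w^3+a_yw^2+(b_y+a_y^2/2)\,w+c_y}{w^3-c_y},\qquad
q(x)=e^{i\Phi(x)}\prod_{y\in Y}R_y(x-y)\,e^{-g_y(x)} .
\]
The distant factors are $1+O(|x-y|^{-3})$, so the product converges locally uniformly. Since $\sum_y\bar\partial g_y=i\bar\partial\Phi$, the function $q$ is meromorphic.

For small $\e$, each $R_y$ has three simple zeros and three simple poles in $|w|<1/3$. The set $\Sigma$ of zeros and poles of $q$ is then relatively dense, and its points have mutual distance at least $1/5$. In the disc $B(p,1/10)$ around $p\in\Sigma$, $|q(x)|$ is uniformly comparable to $|x-p|^{\pm1}$. Elsewhere it is comparable to $1$.

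The law of $q$ is invariant under translations and rotations of the variable. Because of $U$, it is also invariant under multiplication by constants of modulus $1$. Hence the sextic differential $q\,dx^6$ has a stationary and rotation-invariant law.

\medskip
\emph{Step 3: a flat surface.}
The local primitives $w=\int q^{1/6}dx$ are charts on $\CC\setminus\Sigma$ whose transition maps are $w\mapsto\zeta w+\mathrm{const}$ with $\zeta^6=1$. They turn $\CC$ into a complete flat surface $S$, with cone angle $7\pi/3$ at the zeros of $q$ and $5\pi/3$ at its poles. Near $p\in\Sigma$, and with $w(p)=0$, we have
\begin{equation}\label{eq:cone}
x-p=C_p\,w^\g\big(1+O(|w|^\g)\big),\qquad\g\in\{6/7,\,6/5\},
\end{equation}
where $|C_p|$ is comparable to $1$.

The cone points are uniformly separated and relatively dense in $S$. The maximal immersed discs without cone points in their interior define the Delaunay decomposition of $S$ into cyclic Euclidean polygons \cite[Section~4]{MS}. We triangulate each polygon by diagonals, uniformly at random. The sides of the resulting \emph{large triangles} are bounded below and their circumradii are bounded above. So their angles are bounded below, and the vertex degrees are bounded.

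\medskip
\emph{Step 4: rounding.}
Let $N$ be large. The lattice $\TT/N$ is invariant under sixth roots of unity, so it makes sense to ask whether the vector of an edge belongs to it. Replace the vector of each edge by a uniformly chosen element of $\TT/N$ within distance $1/N$. The three side vectors of a large triangle then add up to an error in $\TT/N$ of modulus at most $3/N$.

Each error can be removed locally. Choose a corner $p$ of the triangle at random, and unfold the cycle of triangles around $p$ so that our triangle comes last. The edges leaving $p$ become vectors $v_0,\ldots,v_k$, where $v_k=\zeta v_0$ represents the same edge as $v_0$, and $\zeta=e^{\pm i\pi/3}$. Add $t\in\TT/N$ to each of $v_0,\ldots,v_{k-1}$, and hence $\zeta t$ to $v_k$. This changes the error of the last triangle by $\pm(1-\zeta)t$ and leaves all other errors unchanged. Since $1-\zeta=\zeta^{-1}$, a suitable $t$ with $|t|\le3/N$ cancels the error.

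The corrections are linear, so they simply add up when an edge occurs more than once. We apply them for all triangles simultaneously. Each edge is affected by a bounded number of them. The outcome is a family of closed triangles whose side vectors lie in $\TT/N$ and differ from the original ones by $O(1/N)$.

Gluing these triangles gives a flat surface $S'$. The rotational parts of the transition maps are unchanged, so for large $N$ the cone angles are unchanged too. The gluing maps preserve the triangulation of the plane by $\TT/N$. Hence $S'$ is tiled by equilateral \emph{small triangles} of side $1/N$, with vertex degrees $5$, $6$ or $7$. Let $h:S'\to S=\CC$ be the homeomorphism that is affine on each large triangle in the flat charts. We define $\o$ as the image under $h$ of the vertex set of the tiling.

\medskip
\emph{Step 5: the angles.}
For a small triangle $\tau$, let $\tau^*\subset\CC$ be the straight triangle spanned by the images of its vertices. Let $s$ be the distance from $\tau$ to the nearest cone point. In the flat charts $h$ has derivative $\mathrm{Id}+O(1/N)$, and our bounds on $q$ give $|d\log q/dw|\le C/s$. So there is a constant $L$ such that, whenever $Ns\ge L$ and $N$ is large, $\tau^*$ is positively oriented and has all its angles larger than $\a$.

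If $Ns<L$, we use \eqref{eq:cone} instead. Up to a similarity and an error that vanishes uniformly as $N\to\infty$, $\tau^*$ is then one of finitely many triangles of the kind considered in Lemma~\ref{lem:app}. So for large $N$ the same conclusion holds for every $\tau$. Since $\a>\pi/4$, all $\tau^*$ are acute.

The angles at a vertex add up to a positive multiple of $2\pi$ that is less than $7\pi/2$, and hence to $2\pi$. The map $S'\to\CC$ that sends each $\tau$ affinely to $\tau^*$ is thus a local homeomorphism. It stays at bounded distance from $h$, so it is proper, and therefore a homeomorphism. The triangles $\tau^*$ consequently form an acute triangulation of the plane, which is the Delaunay triangulation of $\o$.

The number of points of $\o$ in a unit disc is bounded. All choices in Steps 3 and 4 were uniform, so the law of $\o$ is rotation invariant. These choices can be made with an independent marked Poisson process. Then $\o$ is a shift-equivariant function of independent mixing processes, and hence mixing.\qed

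\appendix
\section{Appendix: Triangles near a cone point}

The following estimate is essentially contained in \cite{CM}. We include the short proof.

\begin{lem}\label{lem:app}
Let $\g\in\{6/7,\,6/5\}$, and let $w_0,w_1,w_2$ be the counterclockwise vertices of a triangle of $\TT$ in the sector $0\le\arg w\le\pi/3$. Then the triangle $w_0^\g,w_1^\g,w_2^\g$ is positively oriented, and all its angles are at least $2\pi/7$.
\end{lem}

\begin{proof}
For each side we have
\[
w_k^\g-w_j^\g=\g\,(w_k-w_j)\int_0^1\big((1-t)w_j+tw_k\big)^{\g-1}dt .
\]
So each side is rotated by $\g-1$ times a number in the range of $\arg w$ on the triangle. If the triangle is seen from $0$ under the angle $\vartheta$, each signed angle therefore differs from $\pi/3$ by at most $|\g-1|\,\vartheta$. Since $\pi/3-\pi/21=2\pi/7$, this settles the case $\g=6/7$. It also settles the case $\g=6/5$ when $\vartheta\le5\pi/21$.

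Let $\zeta=e^{i\pi/3}$. Triangles at distance at least $\sqrt3$ from $0$ have $\vartheta\le2\arcsin(1/(2\sqrt3))<5\pi/21$. The triangles $(1,2,1+\zeta)$ and $(\zeta,1+\zeta,2\zeta)$ have $\vartheta=\pi/6$. Two triangles remain for $\g=6/5$. The image of $(0,1,\zeta)$ has angles $2\pi/5$, $3\pi/10$ and $3\pi/10$. The image of $(1,1+\zeta,\zeta)$ is, after a rotation, $(e^{-i\pi/5},3^{3/5},e^{i\pi/5})$. Its angles lie between $55^\circ$ and $63^\circ$, whereas $2\pi/7<52^\circ$.
\end{proof}

\end{document}
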